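\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\R^N}
\newcommand{\K}{\mathcal{K}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\res}{\mathbin{\llcorner}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ep}{\epsilon}
\newcommand{\pf}{\noindent {\em Proof.}~~}
\newcommand{\qed}{\hfill $\Box$ \medskip}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\begin{document}
\title{On uniqueness of the segregation limit and long-time dynamics for
competition-diffusion systems with long-range interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the long-range segregation model of Caffarelli, Patrizi and Quitalo.
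Each population is inhibited by weighted integrals of the $p$-th powers
($1\le p<\infty$), or by the suprema ($p=\infty$), of its competitors over a unit
ball. As the competition rate tends to infinity, stationary solutions were known
to converge along subsequences to segregated states. Under an exterior sphere
condition on the domain and a separation condition on the Dirichlet data, we
prove that the limit is unique, for every $p$, every dimension and any number of
populations. It is the only solution of a free-boundary problem that involves
$p$ and the curvature of the interfaces, but not the weight. For strong
competition, every non-negative solution of the parabolic system eventually stays
uniformly close to it. The free-boundary problem can have several solutions
when $p<1$.
\end{abstract}

\section{Introduction}

This paper determines the behaviour, for large $k$ and large time, of the system
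\begin{equation}\label{sys}
(P_k)\quad\left\{\begin{array}{ll}
\partial_tU_i=\Delta U_i-kU_i\displaystyle\sum_{j\ne i}H(U_j)
 &\mbox{in }\Omega\times(0,\infty),\\
U_i=m_i\ge0&\mbox{in }(\RN\setminus\Omega)\times(0,\infty),
\end{array}\right.\qquad i=1,\dots,n,
\end{equation}
where $\Omega\subset\RN$ is bounded and
\begin{equation}\label{H}
H(w)(x)=\int_{B_1(x)}w(y)^p\varphi(|x-y|)\,dy\quad(1\le p<\infty),
\qquad H(w)(x)=\sup_{B_1(x)}w\quad(p=\infty).
\end{equation}
The $U_i$ are densities of populations that compete with every rival within unit
distance, $k$ is the competition rate, and $\varphi$ is a positive weight. The
stationary problem was introduced by Caffarelli, Patrizi and Quitalo \cite{CPQ}.
They showed that its solutions converge, along subsequences of $k\to\infty$, to
functions $u_i$ that are harmonic where positive and whose supports are at
distance at least one from each other. These properties do not determine the
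$u_i$, and \cite{CPQ} leaves open whether the limit depends on the subsequence.

We prove that it does not. More precisely, we formulate a limit problem $(S)$
(Definition \ref{defS}) whose free-boundary condition, at smooth points
$x\in\partial\{u_i>0\}$ and $y\in\partial\{u_j>0\}$ of $\Omega$ with $|x-y|=1$,
reads
\begin{equation}\label{fbc}
|\nabla u_i|(x)=J(x)^{1/p}\,|\nabla u_j|(y),\qquad
J=\prod_{l=1}^{N-1}(1+\kappa_l).
\end{equation}
Here the $\kappa_l$ are the principal curvatures of $\partial\{u_i>0\}$, taken
positive for a ball. We show that $(S)$ has exactly one solution $u^*$
(Theorem \ref{thmunique}), and that
\[
\lim_{k\to\infty}\ \sup_U\ \limsup_{t\to\infty}\|U(\cdot,t)-u^*\|_{L^\infty}=0,
\]
the supremum being over all non-negative solutions of $(P_k)$
(Theorem \ref{thmmain}). In particular, all stationary solutions converge
uniformly to $u^*$. No regularity of the free boundaries is assumed.

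The scope of these results calls for two comments. First, we use Euclidean balls,
we impose an exterior sphere condition on $\Omega$, and we require the data to
vanish linearly where their supports come to distance exactly one. The
compactness theorem of \cite{CPQ} allows other norms, Lipschitz domains and
H\"older data with supports at distance at least one. On the other hand, we need
no lower bound on $\varphi$ near $1$, and continuity of the data suffices when
their supports are more than a unit apart. Second, the uniqueness concerns the
limit. We neither use nor prove uniqueness of stationary solutions for fixed $k$.

The argument runs as follows. The alternating iteration of \cite{WZ,Boz} traps
the long-time dynamics between two functions $u^k\le v^k$ that solve a doubled
stationary system. In Section 2 we pass to the limit in this system, and obtain
one half of (\ref{fbc}) in a viscosity sense by sliding barriers built from a
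one-dimensional profile. Section 3 turns this into a statement about the measures
$\Delta u_i$. In Section 4 we show that the limits $u\le v$ coincide. For
pointwise competition it is a familiar device to cancel the competition terms by
combining the equations, and to use Kato's inequality for positive parts; see
\cite{DHMP,CDH}. Here the fluxes through facing interfaces cancel when $p=1$, but
for $p>1$ the curvature spoils the balance. To restore it we construct capacitary
potentials $h_i$ from the two limits, apply Kato's inequality to
$(v_i-u_i-ch_i)^+$, and integrate over the level $c$ with the weight $c^{p-2}$.
The factor $J$ then drops out exactly. Section 5 contains the convergence theorem,
and Section 6 shows that $(S)$ can have several solutions when $p<1$.

For pointwise competition, uniqueness of the limit was proved by Conti, Terracini
and Verzini for two populations and for three in the plane \cite{CTV1,CTV2}, and
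by Wang and Zhang in general \cite{WZ}; see also \cite{AB}. For the long-range
model with $p=1$ and $\varphi\equiv1$, Bozorgnia \cite{Boz} proved uniqueness at
fixed $k$, and Chuah \cite{Ch} recently identified the limit for two populations
with constant data in an annulus. We know of no earlier uniqueness result for the
limit in a general domain, for any $p$. At smooth interfaces, (\ref{fbc}) was
derived in \cite{CPQ} for $p=1$, $\varphi\equiv1$, $n=2$, and by Soave, Tavares,
Terracini and Zilio \cite{STTZ} for energy minimisers, which correspond to $p=2$.
For $p=\infty$, the one-dimensional case is treated in \cite{Boz}, and Chuah,
Patrizi and Torres \cite{CPT} obtain a viscosity inequality close to ours, for
Pucci diffusion, by inf- and sup-convolution. The geometry of the free boundaries
is studied in \cite{CPQ,CT,CPT}.

\section{Setting of the problem and a barrier lemma}

Let $N,n\ge2$ and $1\le p\le\infty$. The following hypotheses are in force
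throughout.
\begin{description}
\item[(a)] $\Omega\subset\RN$ is bounded and open, and each point of
$\partial\Omega$ lies on a closed ball contained in $\RN\setminus\Omega$.
\item[(b1)] Each $m_i\ge0$ is continuous on $\RN\setminus\Omega$ and has compact
support.
\item[(b2)] There is $L>0$ such that $m_i(x)+m_j(y)\le L(|x-y|-1)$ whenever
$i\ne j$, $m_i(x)>0$ and $m_j(y)>0$.
\item[(c)] $\varphi$ is bounded, continuous and positive on $[0,1)$. We set
$\varphi=0$ on $[1,\infty)$.
\end{description}
Condition {\bf (a)} holds for $C^2$ domains and for convex domains. Condition
{\bf (b2)} holds if the supports of the $m_i$ are at mutual distance greater than
one. It also holds if the $m_i$ are restrictions of Lipschitz functions on $\RN$
whose supports are at mutual distance at least one, as one sees by following the
segment from $x$ to $y$.

Let $\K$ be the set of continuous $u:\RN\to[0,\infty)^n$ with $u=m$ outside
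$\Omega$, with the uniform metric, and let $\bar m\in\K$ be harmonic in $\Omega$.
Put
\[
O_i=\RN\setminus\supp m_i\supset\Omega,\qquad
\Omega_i=\{x\in\Omega:\dist(x,\supp m_j)>1\mbox{ for all }j\ne i\}.
\]
Differential equations and inequalities are meant in distributions, and
subharmonic functions are upper semicontinuous. We write $\Hs$ for
$(N-1)$-dimensional Hausdorff measure, and read $J^{1/p}$ as $1$ if $p=\infty$.
A solution of $(P_k)$ is a continuous map $U:[0,\infty)\to\K$ that satisfies
(\ref{sys}). Solutions are bounded, by the maximum principle. Since $H$ is locally
Lipschitz in the uniform norm, standard theory gives a solution for each initial
value in $\K$. Stationary solutions exist by Schauder's theorem, as in
\cite[Thm 4.1]{CPQ}.

We start with three preliminary lemmas. The first uses the iteration of
\cite{WZ,Boz}.

\begin{lemma}\label{lempair}
For each $k>0$ there are $u^k\le v^k$ in $\K$ such that
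\begin{equation}\label{double}
\Delta u_i^k=ku_i^k\sum_{j\ne i}H(v_j^k),\qquad
\Delta v_i^k=kv_i^k\sum_{j\ne i}H(u_j^k)\qquad\mbox{in }\Omega,
\end{equation}
and such that, for every solution $U$ of $(P_k)$ and every $\ep>0$, we have
$u^k_i-\ep\le U_i(\cdot,t)\le v^k_i+\ep$ for all $i$ and all large $t$.
\end{lemma}

\pf For $z\in\K$, let $\mathcal Az\in\K$ solve the linear equations
$\Delta w_i=kw_i\sum_{j\ne i}H(z_j)$ in $\Omega$. By the maximum principle,
$\mathcal A$ reverses order and $\mathcal Az\le\bar m$. The iterates $z^1=\bar m$,
$z^{l+1}=\mathcal Az^l$ therefore satisfy
$z^2\le z^4\le\dots\le z^3\le z^1$. Their Laplacians are bounded in $\Omega$, so
by {\bf (a)} they are equicontinuous. The uniform limits $u^k=\lim z^{2l}$ and
$v^k=\lim z^{2l+1}$ solve (\ref{double}).

Write $U\lesssim z$ if $U\le z+o(1)$ uniformly as $t\to\infty$. Suppose that $W$
is bounded, vanishes on $\partial\Omega$, and satisfies
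$\partial_tW-\Delta W+qW\le o(1)$, with $q\ge0$ bounded. Then $W\lesssim0$, by
comparison with $(\ep+Ce^{-\delta t})(R^2-|x|^2)$ for $R$ large and $\delta$
small. Taking $W=U_i-\bar m_i$ gives $U\lesssim z^1$. Taking
$W=\pm((\mathcal Az)_i-U_i)$ and $q=k\sum_{j\ne i}H(z_j)$ shows that $U\lesssim z$
implies $U\gtrsim\mathcal Az$, and that $U\gtrsim z$ implies
$U\lesssim\mathcal Az$. Hence $z^{2l}\lesssim U\lesssim z^{2l+1}$ for every $l$.
\qed

We say that $f\ge0$ has {\em slope $\beta$ at $x_0$ in the unit direction $e$} if
\[
r^{-1}f(x_0+rz)\to\beta\,(z\cdot e)^+\quad\mbox{in }L^1_{loc}(\RN)
\mbox{ as }r\to0.
\]
If also $\Delta f\ge0$ near $x_0$, then the rescaled Laplacians converge as
measures to $\beta\,\Hs\res e^\perp$. Thus $\Delta f$ has density $\beta$ at $x_0$:
\begin{equation}\label{density}
\lim_{r\to0}\frac{\Delta f(B_r(x_0))}{\omega_{N-1}r^{N-1}}=\beta,
\end{equation}
where $\omega_{N-1}$ is the volume of the unit ball of $\R^{N-1}$. At a zero $x_0$
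of $f$ we write
$|\nabla f|(x_0)=\limsup_{x\to x_0}f(x)/|x-x_0|$. The next lemma is a version of
the linear asymptotics at points with a tangent ball; compare
\cite[Ch.~11]{CS}.

\begin{lemma}\label{lemslope}
Let $s$ be smooth near $x_0$, with $s(x_0)=0$, $\nabla s(x_0)=e$ and $|e|=1$.

$(i)$ Let $f\ge0$ be subharmonic near $x_0$ and vanish on $\{s<0\}$. Then
$f(x_0)=0$, the number $\beta=|\nabla f|(x_0)$ is finite, and $f$ has slope $\beta$
at $x_0$ in the direction $e$. For each $\ep>0$, $f\le(\beta+\ep)s^+$ near $x_0$.

$(ii)$ Let $f\ge0$ be continuous near $x_0$ and harmonic in $\{s>0\}$, with slope
$\beta$ at $x_0$ in the direction $e$. Then, for each $\ep>0$,
$f\ge(\beta-\ep)s^+$ near $x_0$.
\end{lemma}

\pf Take $x_0=0$ and put $f_r(z)=f(rz)/r$ and $s_r(z)=s(rz)/r$, so that
$s_r\to z\cdot e$ in $C^2_{loc}$. If $r$ is small, $g\ge0$ vanishes on
$\{s_r<0\}$, and $g+\delta|z|^2$ is subharmonic in $B_1$ for some $\delta\ge0$,
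then
\begin{equation}\label{basic}
g\le C(\|g\|_{L^1(B_1)}+\delta)\,s_r^+\quad\mbox{in }B_{1/2},
\end{equation}
with $C$ independent of $r$. This follows from the mean value inequality and the
radial barriers around balls of fixed radius that touch $\{s_r=0\}$ from the
negative side. Part $(ii)$ is (\ref{basic}) for $g=(\beta s_r^+-f_r)^+$.

For $(i)$, (\ref{basic}) gives $f\le Cs^+$ near $0$, so
$\beta:=\lim_{r\to0}\sup_{B_r\cap\{s>0\}}f/s$ is finite. The $f_r$ are locally
bounded and subharmonic, hence precompact in $L^1_{loc}$. Any limit $f_0$ is
subharmonic, with $0\le f_0\le\beta(z\cdot e)^+$. If
$f_0\not\equiv\beta(z\cdot e)^+$, then the strong maximum principle and Hopf's
lemma give $f_0\le\beta'(z\cdot e)^+$ in $B_1$ for some $\beta'\in[0,\beta)$.
Applying (\ref{basic}) to $(f_r-\beta's_r^+)^+$, we get
$f\le(\beta'+o(1))s^+$ in $B_{r/2}$ along a sequence $r\to0$, contrary to the
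definition of $\beta$. So $f$ has slope $\beta$, and it follows that
$\beta=|\nabla f|(0)$. \qed

Our barriers are built from the following profile. A quantity depending on a
large parameter $K$ is called {\em exponentially small} on a set if it is
$O(e^{-c\sqrt K})$ uniformly there, for some $c>0$.

\begin{lemma}\label{lemprofile}
Let $\ell>0$. Let $\Phi$ be bounded, continuous and positive on $[-2\ell,0)$, and
zero on $[0,\infty)$. For $|s|\le\ell$ put
\[
I[Z](s)=\int_{-\ell}^{\ell}Z(\tau)^p\Phi(s+\tau)\,d\tau\quad(p<\infty),
\qquad I[Z](s)=Z(-s)\quad(p=\infty).
\]
For each $K>0$ there is a convex, strictly increasing solution of
\[
Z''=KZ\,I[Z]\ \mbox{ on }[-\ell,\ell],\qquad Z(-\ell)=0,\qquad Z'(\ell)=1.
\]
Extend $Z$ by zero to the left and with slope one to the right. As $K\to\infty$,
$Z(s)\to s^+$ uniformly, and $Z$ is exponentially small on $\{s\le-\delta\}$ for
each $\delta>0$.
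\end{lemma}

\pf For continuous $W$ with $0\le W\le2\ell$, the equation $Z''=KI[W]Z$ has a
unique solution with the given boundary values. It is convex, with $0<Z'\le1$.
Schauder's theorem gives a fixed point of $W\mapsto Z$.

Let $0\le\sigma<\ell$. If $p<\infty$, then $Z(s)^pZ(\tau)^p\Phi(s+\tau)$ is
symmetric in $(s,\tau)$ and vanishes unless $\tau<-s$. Therefore
\[
\int_\sigma^\ell Z^{p-1}Z''\le\int_{-\ell}^{-\sigma}Z^{p-1}Z''.
\]
Since $Z$ increases, this gives
\begin{equation}\label{balance}
1-Z'(\sigma)\le Z'(-\sigma).
\end{equation}
If $p=\infty$, then (\ref{balance}) holds because $Z''$ is even. Taking $\sigma=0$
we find $Z\ge s^+/2$. So, for small $\delta$, $I[Z]\ge c(\delta)>0$ on
$[-\ell,-\delta/4]$, and $Z$ is exponentially small on $\{s\le-\delta/2\}$. By
convexity $Z'(-\delta)\to0$, and then $Z'(\delta)\to1$ by (\ref{balance}). \qed

We can now state the limit problem. A {\em test domain at $x_0$} is an open set
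$P$ that, near $x_0\in\partial P$, is one side of a smooth hypersurface whose
principal curvatures at $x_0$ satisfy $\kappa_l>-1$. We denote by $\nu$ its outer
unit normal at $x_0$, and put $J_P=\prod_l(1+\kappa_l)$ and
$d_P=\dist(\cdot,\RN\setminus P)$.

\begin{definition}\label{defS}
A pair $(u,v)\in\K\times\K$ is {\em admissible} if the following hold for
every $i$.
\begin{description}
\item[(S1)] $u_i$ is harmonic in $\Omega\cap\{u_i>0\}$, and $v_i$ is subharmonic
in $\Omega$.
\item[(S2)] $u_i(x)v_j(y)=0$ whenever $j\ne i$ and $|x-y|\le1$.
\item[(S3)] If $x_0\in\Omega_i$, $u_i(x_0)=0$, $P$ is a test domain at $x_0$, and
$u_i\ge a\,d_P$ near $x_0$ with $a>0$, then
\[
a\le J_P^{1/p}\,\Big|\nabla\sum_{j\ne i}v_j\Big|(x_0+\nu).
\]
\end{description}
We call $u$ a {\em solution of $(S)$} if $(u,u)$ is admissible.
\end{definition}

The functions $u_j^k,v_j^k$ of Lemma \ref{lempair} are subharmonic in $O_j$ and
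lie between $0$ and $\bar m_j$. So every sequence $k\to\infty$ has a subsequence
along which $u^k\to u$ and $v^k\to v$ in $L^1$. Fix such a subsequence for the
rest of this section. We choose $u_j,v_j$ to be subharmonic in $O_j$ and equal to
$m_j$ outside $\Omega$. The mean value inequality and the bound by $\bar m_j$ give
\begin{equation}\label{hartogs}
\limsup u_j^k(x_k)\le u_j(x),\qquad\limsup v_j^k(x_k)\le v_j(x)
\qquad\mbox{whenever }x_k\to x.
\end{equation}
We also have the following decay property, as in \cite[Section 5]{CPQ}.
\begin{description}
\item[(D)] If $y\in O_j$, $i\ne j$, and $u_i$ does not vanish a.e.\ in $B_1(y)$,
then $v_j^k$ is exponentially small near $y$.
\end{description}
Indeed, $H(u_i^k)\ge c>0$ in a small ball $B\subset O_j$ about $y$ for large $k$.
Thus $\Delta v_j^k\ge ckv_j^k$ in $B\cap\Omega$, while $v_j^k=0$ in
$B\setminus\Omega$, and we compare with a multiple of
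$\sum_l\cosh(\sqrt{ck}\,(x_l-y_l))$. Since (\ref{double}) is symmetric,
{\bf (D)} and the next lemma also hold with $u$ and $v$ exchanged.

The main step of this section is the following.

\begin{lemma}\label{lembarrier}
Suppose that either $x_0\in\Omega_i$, or $x_0\in\partial\Omega$ and $m_i(x_0)>0$.
Let $P$ be a test domain at $x_0$, let $a>0$, and suppose that for all $x$ near
$x_0$,
\begin{equation}\label{below}
\liminf u_i^k(x_k)\ge a\,d_P(x)\quad\mbox{whenever }x_k\to x.
\end{equation}
Then $\beta=|\nabla\sum_{j\ne i}v_j|(x_0+\nu)$ is finite. If $a>J_P^{1/p}\beta$,
then $u_i^k\ge c>0$ in a fixed neighbourhood of $x_0$ for all large $k$.
\end{lemma}

\pf Take $x_0=0$ and $\nu=e_N$, and put $y_0=e_N$. The index $j$ runs over
$j\ne i$. In both cases $\overline B_1(0)\subset O_j$, in the second case by
{\bf (b2)}. Each $y\in\overline B_1(0)\setminus\{y_0\}$ is at distance less than
one from points of $P$ arbitrarily close to $0$. So, by (\ref{below}) and
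{\bf (D)},
\begin{equation}\label{away}
v_j^k\mbox{ is exponentially small near each point of }
\overline B_1(0)\setminus\{y_0\}.
\end{equation}
By Lemma \ref{lemslope}, $v_j$ has a finite slope $\beta_j$ at $y_0$ in the
direction $e_N$, and $\beta=\sum_j\beta_j$.

Now let $a>J_P^{1/p}\beta$. Let $P'$ be the region below the paraboloid
$X(\xi)=(\xi,-\frac12A\xi\cdot\xi)$, $\xi\in\R^{N-1}$, where $A$ is the second
fundamental form of $\partial P$ at $0$ plus a small positive multiple of the
identity. Near $0$ we have $\overline{P'}\setminus\{0\}\subset P$. With
$J=\det(\mathrm{Id}+A)$, we can choose $a'\in(0,a)$, $b_j>\beta_j$ and $\theta$ so
that
\begin{equation}\label{theta}
J\sum_jb_j^p<\theta<(a')^p\quad(p<\infty),\qquad
\sum_jb_j<\theta<a'\quad(p=\infty).
\end{equation}

{\em Step 1: reduction of $H$ to one variable.} Let $\nu(\xi)$ be the outer normal
of $P'$ at $X(\xi)$. Introduce coordinates near $0$ and near $y_0$ by
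\[
x=X(\xi)-s\nu(\xi),\qquad y=X(\eta)+(1+\tau)\nu(\eta).
\]
Their Jacobians at the origin are $1$ and $J$, and $|\nabla s|=|\nabla\tau|=1$.
The function $|x-y|-1-s-\tau$ vanishes, together with its gradient, on
$\{\xi=\eta\}$. Its Hessian in $\xi$ at the origin is $\mathrm{Id}+A>0$. By
Taylor's formula,
\begin{equation}\label{morse}
|x-y|=1+s+\tau+\tfrac12|\zeta|^2,\qquad\zeta=R(\xi,s,\eta,\tau)(\eta-\xi),
\end{equation}
where $R$ is a smooth matrix function with $R(0)=(\mathrm{Id}+A)^{1/2}$. For small
$r$ put $\ell=r^3$ and
\[
\X=\{|\xi|\le r,\ |s|\le2\ell\},\qquad\Y=\{|\eta|\le r,\ |\tau|\le2\ell\},
\]
\[
\Phi(\rho)=J^{-1/2}\int_{\R^{N-1}}\varphi(1+\rho+\tfrac12|\zeta|^2)\,d\zeta.
\]
Let $x\in\X$ with $|\xi|\le r/2$. For fixed $\tau$, the map $\eta\mapsto\zeta$ is a
diffeomorphism of $\{|\eta|\le r\}$ onto a set containing
$\{|\zeta|^2\le8\ell\}$, and its Jacobian tends to $J^{1/2}$ as $r\to0$. The same
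is true of $\xi\mapsto\zeta$ when $y\in\Y$ and $|\eta|\le r/2$. Hence, for such
$x,y$ and all $g\ge0$,
\begin{equation}\label{reduce}
\begin{split}
\int_\Y g(\tau)\varphi(|x-y|)\,dy
 &=(J+o(1))\int_{-2\ell}^{2\ell}g(\tau)\Phi(s+\tau)\,d\tau,\\
\int_\X g(s)\varphi(|x-y|)\,dx
 &=(1+o(1))\int_{-2\ell}^{2\ell}g(s)\Phi(s+\tau)\,ds,
\end{split}
\end{equation}
where $o(1)\to0$ as $r\to0$, uniformly in $x$, $y$ and $g$.

{\em Step 2: the barriers.} Let $Z$ be given by Lemma \ref{lemprofile} with
$K=\theta k$. Let $C_0\ge2$ bound $|\Delta s|$ near $0$ and $|\Delta\tau|$ near
$y_0$, and put $\gamma_\pm(s)=1\pm(C_0s+C_0^2s^2)$. For $|\sigma|<\ell/2$ define
\[
\psi_\sigma=a'\gamma_+(s)Z(s+\sigma)\ \mbox{ on }\X,\qquad
\chi_{j,\sigma}=b_j\gamma_-(\tau)Z(\tau-\sigma)\ \mbox{ on }\Y,
\]
and extend these functions by zero. Let $\X'\subset\{|\xi|<r/2,\,|s|<\ell/2\}$ and
$\Y'\subset\{|\eta|<r/2,\,|\tau|<\ell/2\}$ be open balls about $0$ and $y_0$. In
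$\X'$,
\[
\Delta(\gamma_+Z)=\gamma_+Z''+(2\gamma_+'+\gamma_+\Delta s)Z'
 +(\gamma_+''+\gamma_+'\Delta s)Z\ge\gamma_+(Z''+Z)
\]
if $r$ is small, because $Z,Z'\ge0$. Likewise
$\Delta(\gamma_-Z)\le\gamma_-(Z''-Z)$ in $\Y'$. Next, for small $r$,
\[
\sum_jH(\chi_{j,\sigma})\le\theta I[Z](s+\sigma)\ \mbox{ in }\X',\qquad
H(\psi_\sigma)\ge\theta I[Z](\tau-\sigma)\ \mbox{ in }\Y'.
\]
For $p<\infty$ this follows from (\ref{theta}) and (\ref{reduce}). For $p=\infty$
it follows from (\ref{theta}) and the monotonicity of $Z$, since
$|x-y|\ge1+s+\tau$ with equality when $\xi=\eta$. Consequently
\begin{equation}\label{strict}
\Delta\psi_\sigma\ge\psi_\sigma\Big(k\sum_jH(\chi_{j,\sigma})+1\Big)
\ \mbox{ in }\X',\qquad
\Delta\chi_{j,\sigma}\le\chi_{j,\sigma}\big(kH(\psi_\sigma)-1\big)
\ \mbox{ in }\Y'.
\end{equation}

We fix $r$, independently of $k$, so small that $\Y\subset O_j$ and the following
also hold.
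\begin{itemize}
\item[(1)] Inequality (\ref{below}) holds on $\X$, and $a\,d_P>a'\gamma_+(s)s$ at
the points of $\X\setminus\{0\}$ with $s\ge0$. This is possible because $d_P>0$
and $d_P\ge s$ at those points.
\item[(2)] The $v_j^k$ are exponentially small near each point of
$\Y\setminus\{y_0\}$ with $\tau\le0$. This follows from {\bf (D)}, as such a point
is at distance less than one from points of $P$ close to $X(\eta)$.
\item[(3)] $v_j<b_j\gamma_-(\tau)\tau$ at the points of $\Y$ with $\tau>0$. This
follows from (2) and Lemma \ref{lemslope}$(i)$.
\item[(4)] $\psi_\sigma<m_i$ on $\X\setminus\Omega$. This set is empty if
$x_0\in\Omega_i$; otherwise use $m_i(x_0)>0$ and $\psi_\sigma=O(\ell)$.
\end{itemize}
By (\ref{away}) we can then take $\X'$ so small that $v_j^k\le k^{-2}$ on
$B_1(x)\setminus\Y$ for all $x\in\X'$ and all large $k$.

{\em Step 3: sliding.} Consider the inequalities
\begin{equation}\label{order}
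u_i^k>\psi_\sigma-k^{-2}\ \mbox{ on }\X,\qquad
v_j^k<\chi_{j,\sigma}+k^{-2}\ \mbox{ on }\Y\quad(j\ne i),
\end{equation}
which become stronger as $\sigma$ increases. By (1)--(3), (\ref{hartogs}) and
Lemma \ref{lemprofile}, every point of $\X\cup\Y$ other than $0$ and $y_0$ has a
neighbourhood on which they hold for some $\sigma>0$ and all large $k$. By
compactness, there is $\sigma_0\in(0,\ell/2)$ such that, for large $k$, they hold
on $\X\setminus\X'$ and $\Y\setminus\Y'$ whenever $|\sigma|\le\sigma_0$. For
$\sigma=-\sigma_0$ they also hold near $0$, where $\psi_\sigma$ is exponentially
small, and near $y_0$, where $v_j(y_0)=0<b_j\sigma_0$. So (\ref{order}) holds in
full for $\sigma=-\sigma_0$ and large $k$.

Suppose that (\ref{order}) fails for a first value $\sigma\le\sigma_0$. Then the
weak inequalities hold, so that
\[
H(v_j^k)\le H(\chi_{j,\sigma})+O(k^{-2})\ \mbox{ in }\X',\qquad
H(u_i^k)\ge H(\psi_\sigma)-O(k^{-2})\ \mbox{ in }\Y',
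\]
and one of them is an equality at a point of $\X'$ or of $\Y'$. This point lies in
$\Omega$, by (4) and because $m_j=0$ on $\Y\setminus\Omega$. At this point,
(\ref{double}) and (\ref{strict}) give, for large $k$,
\[
\Delta u_i^k\le\psi_\sigma\Big(k\sum_jH(\chi_{j,\sigma})+O(k^{-1})\Big)
<\Delta\psi_\sigma
\]
in the first case, and
\[
\Delta v_j^k\ge\chi_{j,\sigma}\big(kH(\psi_\sigma)-O(k^{-1})\big)
>\Delta\chi_{j,\sigma}
\]
in the second. All these Laplacians are continuous, so either inequality
contradicts the maximum principle. Thus (\ref{order}) holds for
$\sigma=\sigma_0$. Since $\psi_{\sigma_0}\to a'\gamma_+(s)(s+\sigma_0)^+$
uniformly on $\X$, the lemma follows. \qed

The barrier lemma gives both the free-boundary inequality and convergence up to
$\partial\Omega$.

\begin{lemma}\label{lemconv}
Along the chosen subsequence, $u^k\to u$ and $v^k\to v$ uniformly, and $(u,v)$ is
admissible.
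\end{lemma}

\pf Let $x\in\overline\Omega$ with $u_i(x)>0$, let $|y-x|\le1$, and let $j\ne i$.
We claim that the hypotheses of {\bf (D)} hold at $y$.

Suppose first that $x\in\Omega$. By Lemma \ref{lemslope}$(i)$, $u_i$ cannot vanish
a.e.\ in $B_1(y)\cap\Omega$. If $y$ belonged to $\supp m_j$, then by {\bf (a)}
$v_j$ would not vanish a.e.\ in any neighbourhood of $y$. Then {\bf (D)}, with $u$
and $v$ exchanged, would give $u_i=0$ in $B_1(y)\cap\Omega$. So $y\in O_j$.

Suppose next that $x\in\partial\Omega$. Then $y\in O_j$ by {\bf (b2)}. Let $P$ be
an exterior ball at $x$. Since $u_i^k=m_i$ in $P$ and $m_i(x)>0$, condition
(\ref{below}) holds near $x$ for every $a$. Lemma \ref{lembarrier} shows that
$u_i\ge c>0$ near $x$, which proves the claim.

It follows that the $v_j^k$, $j\ne i$, are exponentially small in a neighbourhood
of $\overline B_1(x)$. Hence $\Delta u_i^k\to0$ uniformly in $\Omega$ near $x$.
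Interior estimates, or a barrier if $x\in\partial\Omega$, give
$u_i^k(x_k)\to u_i(x)$ whenever $x_k\to x$; and $u_i$ is harmonic near $x$ if
$x\in\Omega$. The same convergence holds at zeros of $u_i$, by (\ref{hartogs}). So
$u_i$ is continuous and the convergence is uniform. The argument applies equally
to $v$, and {\bf (S1)} follows. We have also proved {\bf (S2)} when $x$ or $y$ is
in $\overline\Omega$, and {\bf (b2)} covers the remaining case. Finally, if
{\bf (S3)} failed at $x_0$, then Lemma \ref{lembarrier} would give $u_i(x_0)>0$.
\qed

\section{The limit problem (1): the free-boundary condition}

Let $(u,v)$ be any admissible pair, and put
\[
C_i=\{u_i>0\},\qquad\Gamma_i=\partial C_i\cap\Omega_i,\qquad
\Sigma_i=\bigcup_{j\ne i}\supp v_j,\qquad a=|\nabla u_i|\ \mbox{ on }\Gamma_i.
\]
By {\bf (S1)}, $u_i$ and $v_i$ are subharmonic in $O_i$. We shall use three
standard facts.
\begin{description}
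\item[(F1)] Let $\mu\ge0$ be a Radon measure whose density, as in
(\ref{density}), exists and equals $\beta(x)<\infty$ at each point $x$ of a Borel
set $E$. Then
$\beta\,\Hs\res E\le\mu\res E$, and $\mu\res E\le2^{N-1}\beta\,\Hs\res E$ if
$\Hs(E)<\infty$. If $E$ is also rectifiable, then
$\mu\res E=\beta\,\Hs\res E$. See \cite[Thms 2.56 and 2.83]{AFP}.
\item[(F2)] A semiconcave function has a second-order Taylor expansion at almost
every point. At such a point its gradient is differentiable, relative to the set
where it is defined \cite[Thm 14.25]{Vil}.
\item[(F3)] If $\Sigma$ is compact, then $\{\dist(\cdot,\Sigma)=1\}$ is
rectifiable and has finite $\Hs$-measure. To see this, split $\Sigma$ into
finitely many compact sets of diameter less than $1/2$. The open unit
neighbourhood of each is star-shaped with respect to a ball, and so has Lipschitz
boundary.
\end{description}
Results like part $(i)$ below appear in \cite{CPQ,CT} for limits of stationary
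solutions with $p\in\{1,\infty\}$.

\begin{lemma}\label{lemfb}
$(i)$ If $x\in\Gamma_i$, then $\dist(x,\Sigma_i)=1$ and $a(x)<\infty$. If
$a(x)>0$, then $x$ has a unique nearest point $T(x)$ in $\Sigma_i$, and near $x$
the set $C_i$ is the subgraph of a semiconcave function.

$(ii)$ Let $\Gamma_i^*$ be the set of $x\in\Gamma_i$ at which $a(x)>0$ and
$\partial C_i$ has a second-order expansion. It contains $\Hs$-almost every point
of $\Gamma_i\cap\{a>0\}$, and
\[
\Delta u_i=a\,\Hs\res\Gamma_i^*\quad\mbox{in }\Omega_i.
\]

$(iii)$ Let $x\in\Gamma_i^*$, let $\nu$ be the outer normal of $C_i$ at $x$, and
let $J$ be as in (\ref{fbc}). Then $T(x)=x+\nu$ and $J\ge0$. Each $v_j$, $j\ne i$,
has a slope $b_j(x)$ at $T(x)$ in the direction $\nu$, and
\begin{equation}\label{ineq}
a\le J^{1/p}\sum_{j\ne i}b_j.
\end{equation}

$(iv)$ The map $T$ is one-to-one on $\Gamma_i^*$, and for Borel sets
$E\subset\Gamma_i^*$ and Borel functions $g\ge0$,
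\begin{equation}\label{area}
\int_E(g\circ T)\,J\,d\Hs=\int_{T(E)}g\,d\Hs.
\end{equation}

$(v)$ We have $\int_{\Gamma_i^*}(1+J)\,d\Hs<\infty$, and
$a\le C(1+J)^{1/p}$ on $\Gamma_i^*$ for some constant $C$.
\end{lemma}

\pf $(i)$ Since $C_i$ is open, {\bf (S2)} gives $\dist(\cdot,\Sigma_i)>1$ in
$C_i$. Given $x\in\Gamma_i$, take $x'\in C_i$ close to $x$, and let $P$ be the
largest ball about $x'$ contained in $C_i$. It touches $\Gamma_i$ at a point $x_0$
close to $x$. Hopf's lemma and {\bf (S3)} show that $x_0+\nu\in\Sigma_i$. Letting
$x'\to x$ gives $\dist(x,\Sigma_i)=1$.

If $y\in\Sigma_i$ and $|x-y|=1$, then $u_i=0$ in $B_1(y)$. By Lemma
\ref{lemslope}, $u_i$ has the finite slope $a(x)$ at $x$ in the direction $x-y$.
When $a(x)>0$ this determines $y$. In that case take $x=0$ and $y=e_N$, and fix a
small $\delta>0$. Only the points of
$\Sigma'=\Sigma_i\cap\overline B_\delta(e_N)$ come within unit distance of a small
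neighbourhood of $0$. So near $0$ the set $\{\dist(\cdot,\Sigma_i)>1\}$ is
\[
\Big\{(z',z_N):\ z_N<\min_{(y',y_N)\in\Sigma'}
 \big(y_N-\sqrt{1-|z'-y'|^2}\,\big)\Big\},
\]
the subgraph of a semiconcave function. In a small cylinder about $0$ this
subgraph is connected, contains the non-empty part of $C_i$ lying in the cylinder,
and does not meet $\partial C_i$. Hence it coincides with $C_i$ there.

$(ii)$ The first statement follows from $(i)$ and {\bf (F2)}. In $\Omega_i$ the
measure $\Delta u_i$ is carried by $\Gamma_i$, where it has density $a$ by
(\ref{density}). Now apply {\bf (F1)} and {\bf (F3)}.

$(iii)$ The exterior ball $B_1(T(x))$ shows that $T(x)=x+\nu$ and
$\kappa_l\ge-1$. We have $T(x)\in O_j$ because $x\in\Omega_i$, and $v_j=0$ in
$B_1(x)$. So Lemma \ref{lemslope}$(i)$ provides the slopes $b_j$. The tangent
paraboloid at $x$ with curvatures $\kappa_l+\ep$ bounds a test domain $P$ that
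lies in $C_i$ near $x$. By Lemma \ref{lemslope}$(ii)$, $u_i\ge(a-\ep)d_P$ near
$x$. Apply {\bf (S3)} and let $\ep\to0$.

$(iv)$ By (\ref{ineq}), $\sum_{j\ne i}v_j$ has positive slope at $T(x)$ in the
direction $\nu$. Hence $T(x)$ determines $\nu$, and so determines $x$. By
{\bf (F2)}, $T$ is differentiable along $\Gamma_i^*$ with Jacobian $J$. In
particular, $\Gamma_i^*$ is a countable union of sets on which $T$ is Lipschitz,
and (\ref{area}) is the area formula.

$(v)$ The set $T(\Gamma_i^*)$ lies in $\{\dist(\cdot,\overline{C_i})=1\}$, so the
integral is finite by {\bf (F3)} and (\ref{area}). For the bound on $a$, let $B$
be the closed ball with diameter $[x,T(x)]$, and put $\delta=\dist(\cdot,B)$. The
functions $u_i$ and $v_j$, $j\ne i$, vanish on $B$. Since
$|z-z'|-1\le\delta(z)+\delta(z')$ for all $z,z'$, condition {\bf (b2)} implies
that
\[
\mbox{either }\ m_i\le L\delta\ \mbox{ on }\RN\setminus\Omega,\qquad
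\mbox{or }\ m_j\le L\delta\ \mbox{ on }\RN\setminus\Omega
\ \mbox{ for all }j\ne i.
\]
Let $\gamma$ be a radial harmonic function outside $B$ that vanishes on
$\partial B$ and satisfies $\gamma\ge\delta$ on $\overline\Omega\setminus B$. Its
normal derivative on $\partial B$ can be bounded in terms of $N$ and the diameter
of $\Omega$. By the maximum principle in $\Omega\setminus B$, either
$u_i\le L\gamma$, or $v_j\le L\gamma$ for all $j\ne i$. Also $v_j=0$ outside
$\Omega$ near $T(x)$. So either $a\le C$ or $\sum_jb_j\le C$, and in the second
case we use (\ref{ineq}). \qed

For a solution of $(S)$, inequality (\ref{ineq}) can be used from both sides.

\begin{theorem}\label{thmfbc}
Let $u$ solve $(S)$, put $F_i=\Omega\cap\partial\{u_i>0\}$, and let $i\ne j$.

$(i)$ Suppose that $p<\infty$. Let $E$ be a compact subset of
$\{(x,y)\in F_i\times F_j:|x-y|=1\}$, with projections $E_i\subset F_i$ and
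$E_j\subset F_j$. Then
\[
\int_{E_i}|\nabla u_i|^p\,d\Hs=\int_{E_j}|\nabla u_j|^p\,d\Hs.
\]

$(ii)$ Suppose that $x\in F_i$, $y\in F_j$, $|x-y|=1$, and that $F_i$ and $F_j$
are $C^2$ hypersurfaces near $x$ and $y$. Then (\ref{fbc}) holds, for every
$p\in[1,\infty]$.
\end{theorem}

\pf $(i)$ Let $(x,y)\in E$ with $|\nabla u_i|(x)>0$. By Lemma \ref{lemslope}, $y$
is the only point of $\Sigma_i$ within unit distance of $x$. Since $y\in\Omega$,
it follows that $x\in\Gamma_i$ and $y=T(x)$. By {\bf (S2)}, all components other
than $u_j$ vanish near $y$. So (\ref{ineq}) and (\ref{area}) show that the
left-hand integral is at most the right-hand one. Now exchange $i$ and $j$.

$(ii)$ For $x'\in F_i$ near $x$, the only possible point of $\Sigma_i$ within unit
distance of $x'$ is $x'+\nu(x')$. This point lies in $\Omega$, near $y$. So
$x'\in\Gamma_i$, and $x'+\nu(x')\in F_j$ by Lemma \ref{lemfb}$(i)$ and {\bf (S2)}.
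The same holds with $i$ and $j$ exchanged. The two normal maps are therefore
mutually inverse, and $J(x)J(y)=1$. Apply (\ref{ineq}), which is trivial when
$a=0$, at $x$ and at $y$. \qed

\section{The limit problem (2): uniqueness}

Now let $(u,v)$ be admissible with $u\le v$, and keep the notation of Section 3.
Put $w=v-u$ and $M=\max_i\max w_i$. Fix an open ball $B_R$ containing
$\overline\Omega$ and the supports of the data, and let
\[
D_i=\{x\in B_R:\dist(x,C_j)>1\mbox{ for all }j\ne i\}.
\]
By {\bf (S2)}, $C_i\subset\{v_i>0\}\subset D_i$. We shall compare $w_i$ with the
capacitary potential of $C_i$ in $D_i$.

\begin{lemma}\label{lemh}
There are functions $h_i:\RN\to[0,1]$ with the following properties.

$(i)$ $h_i=1$ in $C_i$ and $h_i=0$ outside $D_i$. Moreover $h_i$ is superharmonic
in $D_i$ and subharmonic in $\RN\setminus\overline{C_i}$.

$(ii)$ $h_i(x)+\sum_{j\ne i}h_j(y)\le1$ whenever $|x-y|\le1$.

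$(iii)$ $w_i\le Mh_i$.
\end{lemma}

\pf Write $C_i$ as an increasing union of sets $Q_i^l$, each a finite union of
closed balls. Every boundary point of $D_i\setminus Q_i^l$ has an exterior ball.
So there is a continuous function $h_i^l$ that equals $1$ on $Q_i^l$, vanishes
outside $D_i$, and is harmonic in $D_i\setminus Q_i^l$. These functions are
superharmonic in $D_i$ and increase with $l$; let $h_i$ be their limit. It is
superharmonic in $D_i$ and harmonic in $D_i\setminus\overline{C_i}$. A barrier
independent of $l$ shows that it tends to zero at the points of
$\partial D_i\setminus\overline{C_i}$. This gives $(i)$.

For $(ii)$, consider the continuous, compactly supported function
\[
F(z)=h_i^l(x+z)+\sum_{j\ne i}h_j^l(y+z).
\]
If the argument of one term lies in the corresponding set $Q^l$, then all the
other terms vanish, by the definition of the sets $D_j$, and $F(z)=1$. Elsewhere
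$F$ is subharmonic. Thus $F(0)\le1$, and we let $l\to\infty$.

Part $(iii)$ is clear in $C_i$. For $\ep>0$, the open set
$\{u_i<\ep<v_i\}$ lies in $\Omega$, and its closure lies in $D_i$. The function
$v_i-\ep-Mh_i$ is subharmonic in this set. It is non-positive on the boundary,
where either $v_i=\ep$, or $u_i=\ep$ and $h_i=1$. Hence $v_i\le\ep+Mh_i$ on
$\{u_i=0\}$, and we let $\ep\to0$. \qed

The central result of the paper is the following comparison theorem.

\begin{theorem}\label{thmcomp}
If $(u,v)$ is admissible and $u\le v$, then $u=v$.
\end{theorem}

\pf Suppose that $M>0$, and put $W_i=\{w_i>0\}$. Then
$W_i\subset\Omega\cap D_i\subset\Omega_i$. The maximum principle has two
consequences.
\begin{itemize}
\item[(A)] Every component of $C_i$ contains a point outside $\Omega$. Otherwise
$u_i$ would be harmonic in that component, with zero boundary values.
\item[(B)] Every component of $W_i$ meets $C_i$. Otherwise $w_i=v_i$ would be
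subharmonic in that component, with zero boundary values.
\end{itemize}

{\em Step 1: slopes of the potentials.} Let $G_i=\Gamma_i^*\cap W_i$. These sets
are disjoint; let $G$ be their union. Take $x\in G_i$, $y=T(x)=x+\nu$ and
$j\ne i$. The function $1-h_i$ is subharmonic near $x$, and vanishes in a ball
that touches $\partial C_i$ at $x$ from the inside. By Lemma \ref{lemslope}, it
has a slope $\Lambda(x)$ at $x$ in the direction $\nu$. Since $x\in D_i$, we have
$y\notin\overline{C_j}$. So near $y$ we have $w_j=v_j$, and $h_j$ is subharmonic.
As $h_j$ vanishes in $B_1(x)$, it has a slope $\lambda_j(x)$ at $y$ in the
direction $\nu$. Lemma \ref{lemh} gives
$\sum_{j\ne i}h_j(y+z)\le1-h_i(x+z)$ for all $z$, and $v_j\le Mh_j$ near $y$.
Together with (\ref{ineq}), these yield
\begin{equation}\label{slopes}
\sum_{j\ne i}\lambda_j\le\Lambda,\qquad b_j\le M\lambda_j,\qquad
a\le MJ^{1/p}\Lambda\qquad\mbox{on }G_i.
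\end{equation}
By (\ref{density}) and {\bf (F1)}, $-\Delta h_i\ge\Lambda\,\Hs\res G_i$ in $W_i$.
Since $\Delta v_i\ge0$, Lemma \ref{lemfb}$(ii)$ shows that, for every $c\ge0$,
\begin{equation}\label{lap}
\Delta(w_i-ch_i)\ge-(a-c\Lambda)\,\Hs\res G_i\qquad\mbox{in }W_i.
\end{equation}

{\em Step 2: the case $p=\infty$.} By (\ref{slopes}) and (\ref{lap}), the
non-positive function $w_i-Mh_i$ is subharmonic in $W_i$. Choose $i$ and a point
at which $w_i=M$. The function vanishes at this point, hence throughout the
component $W$ of $W_i$ that contains it. By (B), $W$ meets a component $C$ of
$C_i$. We have $w_i=M$ on $W\cap C$ and $w_i=0$ on $\partial W$, so $C$ does not
meet $\partial W$. Thus $C\subset W\subset\Omega$, contrary to (A).

{\em Step 3: a flux inequality at each level.} From now on $p<\infty$. Since
$a>0$ on $G$, (\ref{slopes}) shows that $J>0$ and $\Lambda>0$ there. Fix $c\ge0$
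and put
\[
q_i=(w_i-ch_i)^+,\qquad\mu_i=(a-c\Lambda)^+\,\Hs\res G_i,\qquad
\rho_i=\Delta q_i+\mu_i.
\]
The measure $\mu_i$ is finite, by Lemma \ref{lemfb}$(v)$. For $\delta>0$,
(\ref{lap}) and Kato's inequality give
$\Delta(w_i-ch_i-\delta)^+\ge-\mu_i$ in $W_i$. This function has compact support
in $W_i$, so the inequality holds in $\RN$. Letting $\delta\to0$, we see that
$\rho_i$ is a non-negative measure on $\RN$. As $q_i$ has compact support,
\begin{equation}\label{mass}
\rho_i(\RN)=\mu_i(\RN).
\end{equation}

Let $x\in G_i$ and $j\ne i$. Near $T(x)$ we have $\rho_j=\Delta q_j$, because
$T(x)\notin\overline{C_j}$. The function $q_j$ has slope $(b_j-c\lambda_j)^+$ at
$T(x)$, so this number is the density of $\rho_j$ there. Moreover $T$ is
one-to-one on $\bigcup_{i\ne j}\{x\in G_i:b_j(x)>0\}$, since a positive slope of
$v_j$ determines its direction. By {\bf (F1)} and (\ref{area}),
\[
\rho_j(\RN)\ge\rho_j(C_j)+\sum_{i\ne j}\int_{G_i}(b_j-c\lambda_j)^+J\,d\Hs.
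\]
On $G_i$, (\ref{ineq}) and (\ref{slopes}) give
$\sum_{j\ne i}(b_j-c\lambda_j)^+\ge(aJ^{-1/p}-c\Lambda)^+$. Summing over $j$ and
using (\ref{mass}), we obtain
\begin{equation}\label{flux}
0\le\sum_j\rho_j(C_j)\le\mathcal E(c):=
\int_G\Big[(a-c\Lambda)^+-J\,(aJ^{-1/p}-c\Lambda)^+\Big]\,d\Hs.
\end{equation}

{\em Step 4: integration over the levels.} If $p=1$, then $\mathcal E(0)=0$. If
$1<p<\infty$, then at each point of $G$,
\[
\int_0^\infty(a-c\Lambda)^+c^{p-2}\,dc=\frac{a^p\Lambda^{1-p}}{p(p-1)}
=\int_0^\infty J\,(aJ^{-1/p}-c\Lambda)^+c^{p-2}\,dc.
\]
The middle term is integrable over $G$, because (\ref{slopes}) and Lemma
\ref{lemfb}$(v)$ give
\[
a^p\Lambda^{1-p}\le a\,(MJ^{1/p})^{p-1}\le CM^{p-1}(1+J).
\]
By Fubini's theorem, $\int_0^\infty\mathcal E(c)c^{p-2}\,dc=0$. Since
$\mathcal E\ge0$, it follows that $\mathcal E(c)=0$ for almost every $c>0$.

Whenever $\mathcal E(c)=0$, (\ref{flux}) shows that $q_j=(w_j-c)^+$ is harmonic in
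$C_j$. It is non-negative, and by (A) it has a zero in each component of $C_j$. So
it vanishes in $C_j$. As $c$ can be taken arbitrarily small, $w_j=0$ in $C_j$ for
every $j$. By (B), all the sets $W_j$ are empty, which contradicts $M>0$. \qed

\begin{theorem}\label{thmunique}
Problem $(S)$ has exactly one solution.
\end{theorem}

\pf Lemmas \ref{lempair} and \ref{lemconv} provide an admissible pair with
$u\le v$. By Theorem \ref{thmcomp}, $u=v$ solves $(S)$.

Let $u'$ and $u''$ be two solutions, and put $v_i=\max(u_i',u_i'')$ and
$\hat u_i=\min(u_i',u_i'')$. Then $v_i$ is subharmonic in $\Omega$, and $\hat u_i$
is superharmonic in $V_i=\Omega\cap\{\hat u_i>0\}$. In $V_i$, let $u_i$ be the
Perron solution of Laplace's equation with boundary values $\hat u_i$, and let
$u_i=\hat u_i$ elsewhere. Since $0\le u_i\le\hat u_i$, the function $u_i$ is
continuous at the points of $\partial V_i$ where $\hat u_i=0$. The other points of
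$\partial V_i$ lie on $\partial\Omega$ and are regular, by {\bf (a)}. Thus
$u\in\K$, and $(u,v)$ satisfies {\bf (S1)} and {\bf (S2)}.

Let $x_0$, $P$ and $a$ be as in {\bf (S3)}. By the strong maximum principle
$x_0\notin V_i$, so we may suppose that $u_i'(x_0)=0$. Now $u_i'\ge a\,d_P$ near
$x_0$ and $u_j'\le v_j$, so {\bf (S3)} for $(u',u')$ gives the inequality required
for $(u,v)$. By Theorem \ref{thmcomp}, $u=v$. Both $u'$ and $u''$ lie between $u$
and $v$, and hence $u'=u''$. \qed

\section{Long-time behaviour: closeness to a single segregated state}

We can now return to $(P_k)$.

\begin{theorem}\label{thmmain}
Assume {\bf (a)}, {\bf (b1)}, {\bf (b2)} and {\bf (c)}, let $1\le p\le\infty$, and
let $u^*$ be the solution of $(S)$. For each $\ep>0$ there is $k_0$, independent
of the initial data, such that for $k\ge k_0$ every solution $U$ of $(P_k)$
satisfies
\[
\limsup_{t\to\infty}\ \max_i\|U_i(\cdot,t)-u_i^*\|_{L^\infty(\Omega)}\le\ep.
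\]
In particular, if $U^k$ is any stationary solution of $(P_k)$, then $U^k\to u^*$
uniformly on $\overline\Omega$ as $k\to\infty$.
\end{theorem}

\pf By Lemma \ref{lemconv}, every sequence $k\to\infty$ has a subsequence along
which $(u^k,v^k)$ converges uniformly to an admissible pair $(u,v)$ with $u\le v$.
By Theorems \ref{thmcomp} and \ref{thmunique}, $u=v=u^*$. Hence $u^k$ and $v^k$
both converge uniformly to $u^*$ as $k\to\infty$, and Lemma \ref{lempair}
completes the proof. \qed

\noindent{\bf Remarks.} {\em (i)} The weight $\varphi$ does not appear in $(S)$,
so the limit does not depend on it.

\noindent{\em (ii)} By uniqueness, $u^*$ inherits every symmetry of $\Omega$ and
the data, including those that permute the populations.

\section{On the condition $p\ge1$}

Definition \ref{defS} makes sense for every $p>0$. The following example shows
that $u^*$ does depend on $p$, and that Theorem \ref{thmunique} fails for each
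$p\in(0,1)$.

Let $N=n=2$, $b>3$, $\alpha>0$ and $\Omega=\{1/b<|x|<b\}$. Take
$(m_1,m_2)=(\alpha,0)$ on $\{|x|\le1/b\}$ and $(m_1,m_2)=(0,(b+1-|x|)^+)$ on
$\{|x|\ge b\}$. For $1/b<R<b-1$, define in $\Omega$
\[
u_1=\alpha\,\frac{\log^+(R/|x|)}{\log(bR)},\qquad
u_2=\frac{\log^+(|x|/(R+1))}{\log(b/(R+1))}.
\]
Conditions {\bf (S1)} and {\bf (S2)} hold. On $\{|x|=R\}$ we have $J=1+1/R$, so
(\ref{fbc}) becomes
\begin{equation}\label{radial}
\alpha=g_p(R):=\Big(1+\frac1R\Big)^{\frac1p-1}
 \frac{\log(bR)}{\log(b/(R+1))}.
\end{equation}
A test domain that touches one of the two free boundaries from inside the
positivity set has at least the curvature of that boundary. Hence (\ref{radial})
implies {\bf (S3)}, and each root of (\ref{radial}) gives a solution of $(S)$.
Note that $g_p$ tends to $0$ as $R\to1/b$ and to $\infty$ as $R\to b-1$.

If $p\ge1$, then $g_p$ is strictly increasing, and its unique root increases
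strictly with $p$. For $p=1$ this is the radius found in \cite{Ch}.

If $0<p<1$, then as $b\to\infty$ the function $g_p$ converges pointwise to the
strictly decreasing function $(1+1/R)^{1/p-1}$. So $g_p(1)>g_p(2)$ for large $b$.
For $\alpha$ between these two values, (\ref{radial}) has a root in each of the
intervals $(1/b,1)$, $(1,2)$ and $(2,b-1)$. Problem $(S)$ then has at least three
solutions.

\end{document}
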